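\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\widetilde{\mathbb{C}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\mathcal{G}_{\mathrm{c}}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\GS}{\mathcal{G}_{\mathscr{S}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\Kz}{\mathcal{K}_0}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
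\newcommand{\Om}{\Omega}
\newcommand{\esp}{\mathrm{e}}

\begin{document}
\title{\bf Duality for topological $\Ct$-modules:\\
the strong topology and the existence of non-basic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer two questions on duals of modules over the ring $\Ct$ of Colombeau
generalized numbers. First, the strong topology equals the topology of uniform
convergence on bounded sets for every ultra-pseudo-normed module and every
module $\G_E$, but not for every Fr\'echet module. Second, a continuous
functional on $\G_E$ need not be basic, that is, given by a net of functionals
on $E$. This fails in ZFC for $E=\ell^1$ and for all nonseparable Hilbert
spaces, which proves a conjecture of Garetto and Vernaeve. For $E=\ell^2$ and
for the algebras $\G(\Om)$, $\Gc(\Om)$ and $\GS(\R^n)$ the question is
independent of ZFC. Under the Proper Forcing Axiom, the normed spaces for which
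all continuous functionals are basic are exactly the separable $\Kz$-spaces.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Colombeau algebras of generalized functions \cite{Col,GKOS} are modules over
the ring $\Ct$ of complex generalized numbers. A theory of locally convex
$\Ct$-modules and of their duals $\LL(\G,\Ct)$ was founded by Garetto
\cite{G05}, and has since been applied to microlocal analysis \cite{G06} and to
variational problems \cite{GV}. Its main difference from the classical theory
is the lack of a Hahn-Banach theorem. Vernaeve \cite{Ver} showed, assuming the
Continuum Hypothesis, that the extension property fails. The known substitutes
concern subfields of $\Ct$ \cite{May}, edged submodules of Hilbert modules
\cite{GV}, or maps defined by nets \cite{KG}. Two questions which go back to
\cite{G05} have, to our knowledge, remained unanswered.

The first concerns the strong topology $\beta$ on $\LL(\G,\Ct)$, which is the
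topology of uniform convergence on weakly bounded sets, and the topology
$\beta_b$ of uniform convergence on bounded sets. The final result of
\cite{G05} is that $\beta=\beta_b$ when $\G$ is the module $\G_E$ based on a
normed space $E$. The case of a general locally convex module is left open in
\cite[Remark 2.11]{G05}.

The second is to identify $\LL(\G_E,\Ct)$. For normed $E$ it contains $\G_{E'}$
\cite[Proposition 3.22]{G05}, whose elements are called basic functionals.
Being basic is a hypothesis of the main theorems of \cite{G06}, and for a
Hilbert space $H$ the basic functionals on $\G_H$ are those with a Riesz
representation. Garetto and Vernaeve \cite[Section 4]{GV} found, under a
set-theoretic assumption, a functional without Riesz representation on an
abstract Hilbert $\Ct$-module. They conjectured that some $\G_H$ carries a
continuous functional which is not basic.

This paper answers the first question and proves the conjecture. It goes on to
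examine the natural stronger statement, that non-basic functionals exist on
$\G_E$ for every infinite-dimensional $E$, and shows that this is independent
of ZFC. The material is arranged as follows.

Section 1 fixes the notation and the set-theoretic hypotheses.

Section 2 treats the strong topology. In Subsection 2.1 we describe the weakly
bounded subsets of an arbitrary locally convex $\Ct$-module. We deduce that
$\beta=\beta_b$ for all ultra-pseudo-normed modules, for $\G_E$ with $E$ any
locally convex space, and for $\Gc(\Om)$ and $\G^\infty(\Om)$. In Subsection 2.2
we construct, in ZFC, a Fr\'echet module whose dual separates points and for
which $\beta\neq\beta_b$.

Section 3 contains the main result, Theorem \ref{main}. The answer to the second
question depends on the size of $E$, on the axioms of set theory, and on whether
almost linear functionals on $E$ are close to linear ones, which is the
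$\Kz$-property of Kalton and Ostrovskii \cite{KO}. Under the Continuum
Hypothesis all continuous functionals on $\G_E$ are basic if and only if
$\dim E<\infty$. Under the Proper Forcing Axiom this happens if and only if $E$
is a separable $\Kz$-space. Subsection 3.1 gives three constructions of
non-basic functionals. Subsection 3.2 extends a case of the metric lifting
theorem of De Bondt and Vignati \cite{DV} from sequences to nets indexed by
$(0,1]$, and Subsection 3.3 completes the proof. Combining a lifting theorem
with a stability property is a strategy borrowed from the rigidity theory of
quotient structures \cite{Far,DFV}.

Section 4 shows that for each of the algebras $\G(\Om)$, $\Gc(\Om)$ and
$\GS(\R^n)$ the existence of a non-basic continuous functional is independent
of ZFC.

\section{Basic notions}
We follow the terminology of \cite{G05}. Vector spaces are complex,
$\N=\{1,2,\dots\}$, and asymptotic statements about nets refer to $\eps\to0$.
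For a locally convex space $E$, the module $\G_E$ consists of the nets
$(u_\eps)_\eps\in E^{(0,1]}$ which are moderate ($p(u_\eps)=O(\eps^{-N})$ for
some $N$) modulo those which are negligible ($p(u_\eps)=O(\eps^{q})$ for all
$q$), for every continuous seminorm $p$. Its topology is given by
\[
\mP_p(u)=\inf\{\esp^{-b}:\ p(u_\eps)=O(\eps^b)\}.
\]
For $E=\C$ we obtain the complete ring $\Ct$ with its ultra-pseudo-norm
$|\cdot|_\esp$. The choices $E=\mathcal{C}^\infty(\Om)$ and $E=\Sch(\R^n)$ give
$\G(\Om)$ and $\GS(\R^n)$.

An ultra-pseudo-seminorm on a $\Ct$-module is a map $\mP$ into $[0,\infty)$
with $\mP(\lambda u)\le|\lambda|_\esp\mP(u)$ and
$\mP(u+v)\le\max\{\mP(u),\mP(v)\}$. In a locally convex module $\G$, a set is
bounded if and only if each continuous ultra-pseudo-seminorm is bounded on it.
A $\Ct$-linear $T:\G\to\Ct$ is continuous if and only if
$|Tu|_\esp\le C\mP(u)$ for some continuous $\mP$ and some $C>0$
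\cite[Proposition 1.13, Corollary 1.17]{G05}.

Suppose that $\G$ is ultra-pseudo-normed by $\mP$. The infimum $\|T\|$ of these
constants $C$ makes $\LL(\G,\Ct)$ a complete ultra-pseudo-normed module. If
$\G$ is complete, every pointwise bounded subset of $\LL(\G,\Ct)$ is bounded
for $\|\cdot\|$ (Banach-Steinhaus). These facts are
\cite[Propositions 3.17, 3.19, Theorem 3.21]{G05}.

\begin{definition}[\cite{G06}]
A functional $T\in\LL(\G_E,\Ct)$ is \emph{basic} if
$Tu=[(T_\eps u_\eps)_\eps]$ for a net $(T_\eps)_\eps$ in $E'$ such that
$|T_\eps x|\le\eps^{-N}p(x)$ for all $x\in E$ and all small $\eps$, with a
fixed $N$ and a fixed continuous seminorm $p$. On $\Gc(\Om)$ one takes
$T_\eps\in\mathcal{D}'(\Om)$ and asks for such an estimate on each
$\mathcal{D}_K(\Om)$.
\end{definition}

If $E$ is normed, the basic functionals form the image of the natural map
$\G_{E'}\to\LL(\G_E,\Ct)$. This map is an isometry. Indeed,
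$|v_\eps(u_\eps)|\le\|v_\eps\|\,\|u_\eps\|$, and we can choose $u_\eps$ in the
unit ball with $|v_\eps(u_\eps)|\ge\|v_\eps\|/2$. We regard $\G_{E'}$ as a
submodule of the dual.

For $S\subseteq(0,1]$ let $e_S\in\Ct$ be the class of the characteristic
function of $S$. Every $\Ct$-linear $T:\G_E\to\Ct$ is local, in the sense that
\begin{equation}\label{local}
u_\eps=v_\eps\ \text{ for all }\eps\in S\quad\Longrightarrow\quad
e_STu=e_STv .
\end{equation}
By a \emph{null sequence} we mean an infinite set $S\subseteq(0,1]$ with
finitely many points in each interval $[\eta,1]$, $\eta>0$.

We work in ZFC unless stated otherwise and write $\cont=2^{\aleph_0}$. CH is
the Continuum Hypothesis and PFA is the Proper Forcing Axiom. We shall also use
the hypothesis
\[
\mathrm{(A)}\qquad\qquad
\mathrm{OCA}\ +\ \mathrm{MA}_{\aleph_1}\ +\ \cont=\aleph_2,
\]
where OCA is Todorcevic's Open Colouring Axiom and MA is Martin's Axiom. If ZFC
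is consistent, then so are ZFC+CH and ZFC+(A). Moreover PFA implies (A); see
\cite[Chapter 8]{Tod} and \cite[Chapter 31]{Jech}. OCA enters only through the
quoted Theorem \ref{DV}.

\section{The strong topology on $\LL(\G,\Ct)$}
Throughout this section $\G$ is a locally convex topological $\Ct$-module. A
set $A\subseteq\G$ is \emph{weakly bounded} if
$\sup_{u\in A}|Tu|_\esp<\infty$ for each $T\in\LL(\G,\Ct)$. The maps
$T\mapsto\sup_{u\in A}|Tu|_\esp$ define $\beta$ when $A$ runs through the
weakly bounded sets, and $\beta_b$ when $A$ runs through the bounded sets. Thus
$\beta_b$ is coarser than $\beta$.

\subsection{Weakly bounded subsets}
The following notion is modelled on Schikhof's polar seminorms over valued
fields \cite{Sch}.

\begin{definition}
For an ultra-pseudo-seminorm $\mP$ on $\G$, let $\mP^{\circ\circ}(u)$ be the
supremum of $|Tu|_\esp$ over all $\Ct$-linear $T:\G\to\Ct$ with
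$|T(\cdot)|_\esp\le\mP$. We call $\mP$ \emph{polar} if $\mP^{\circ\circ}=\mP$.
\end{definition}

\begin{theorem}\label{mackey}
\leavevmode
\begin{itemize}
\item[(i)] A set $A\subseteq\G$ is weakly bounded if and only if
$\mP^{\circ\circ}$ is bounded on $A$ for every continuous
ultra-pseudo-seminorm $\mP$.
\item[(ii)] If $\G$ is ultra-pseudo-normed, then $\beta$ and $\beta_b$ both
coincide with the topology of the dual ultra-pseudo-norm.
\item[(iii)] If the topology of $\G$ is determined by polar
ultra-pseudo-seminorms, then weakly bounded sets are bounded and
$\beta=\beta_b$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\mP$ be continuous. The dual $\LL_\mP$ of the ultra-pseudo-normed module
$\G/\mP^{-1}(0)$ is complete, and it is a submodule of $\LL(\G,\Ct)$. If $A$ is
weakly bounded, the evaluations $T\mapsto Tu$, $u\in A$, are a pointwise
bounded family of continuous functionals on $\LL_\mP$. The Banach-Steinhaus
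theorem gives $C>0$ such that
\begin{equation}\label{BS}
|Tu|_\esp\le C\|T\|_{\LL_\mP}\qquad(u\in A,\ T\in\LL_\mP).
\end{equation}
Hence $\mP^{\circ\circ}\le C$ on $A$. Conversely, each continuous $T$ satisfies
$|T(\cdot)|_\esp\le\mP$ for some continuous $\mP$, and then
$|T(\cdot)|_\esp\le\mP^{\circ\circ}$. This proves (i), and (iii) follows.

In case (ii), estimate \eqref{BS} shows that $\beta$ is coarser than the
topology of the dual ultra-pseudo-norm. That topology is coarser than
$\beta_b$, because the unit ball is bounded.
\end{proof}

\begin{corollary}
Weakly bounded sets are bounded, and $\beta=\beta_b$, for $\G_E$ and
$\G_E^\infty$ with $E$ any locally convex space, and for $\G^\infty(\Om)$ and
$\Gc(\Om)$.
\end{corollary}
\begin{proof}
Let $u\in\G_E$ and let $p$ be a continuous seminorm on $E$. As in
\cite[Proposition 3.23]{G05}, choose $v_\eps\in E'$ with $|v_\eps|\le p$ and
$v_\eps(u_\eps)=p(u_\eps)$. The resulting basic functional shows that $\mP_p$
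is polar.

Polarity is preserved by positive multiples, by finite-valued suprema and by
composition with $\Ct$-linear maps. The ultra-pseudo-seminorms defining
$\G_E^\infty$ and $\G^\infty(\Om)$ \cite[Examples 3.10, 3.12]{G05} are suprema
of families of $\mP_p$'s, so they are polar.

Finally, let $(\chi_i)_i$ be a locally finite partition of unity on $\Om$ by
test functions, and let $\mQ$ be a continuous ultra-pseudo-seminorm on
$\Gc(\Om)$. There are constants $C_i$ and continuous seminorms $p_i$ on
$\mathcal{C}^\infty(\Om)$ such that
\[
\mQ(u)\le\max_i\mQ(\chi_iu)\le\max_iC_i\mP_{p_i}(\chi_iu).
\]
The right-hand side is polar. It is continuous because only finitely many of
its terms are nonzero on each $\G_K(\Om)$. Now apply Theorem \ref{mackey}(iii).
\end{proof}

\subsection{A Fr\'echet $\Ct$-module with $\beta\ne\beta_b$}
Theorem \ref{mackey}(ii) does not extend from one ultra-pseudo-norm to
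countably many.

\begin{theorem}\label{counter}
There is a Fr\'echet $\Ct$-module $\G$ whose dual separates points and contains
a sequence which tends to $0$ for $\beta_b$ but not for $\beta$.
\end{theorem}

We first build an auxiliary module. Let $\mathfrak{U}$ be the set of
ultrafilters on $(0,1]$ which contain all the intervals $(0,\eta]$. For
$\mU\in\mathfrak{U}$,
\[
|\lambda|_\mU=\inf_{S\in\mU}|e_S\lambda|_\esp
\]
is an ultra-pseudo-seminorm on $\Ct$. We have
$\sup_\mU|\lambda|_\mU=|\lambda|_\esp$. Indeed, if $|\lambda|_\esp>\esp^{-b}$
then $|\lambda_\eps|\ge\eps^b$ on some null sequence $S$, and
$|\lambda|_\mU\ge\esp^{-b}$ for every $\mU\in\mathfrak{U}$ containing $S$.

Let $W$ be the module of all families $w=(w_Z)_{Z\subseteq\mathfrak{U}}$ in
$\Ct$ such that $\{Z:|w_Z|_\esp>r\}$ is finite for each $r>0$. It is complete
for $\|w\|=\max_Z|w_Z|_\esp$. Denote its unit vectors by $\delta_Z$, and put
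$\one=\delta_{\mathfrak{U}}$. Define
\[
\mQ(w)=\sup_{\mU\in\mathfrak{U}}\Big|\sum_{Z\ni\,\mU}w_Z\Big|_\mU .
\]
The sums converge because $\Ct$ is complete and ultrametric. The map $\mQ$ is
an ultra-pseudo-seminorm with $\mQ\le\|\cdot\|$ and
$\mQ(\lambda\one)=|\lambda|_\esp$. The next lemma expresses a failure of the
Hahn-Banach theorem; compare \cite{Ver}.

\begin{lemma}\label{gap}
Let $T:W\to\Ct$ be $\Ct$-linear and $C>0$. If $|Tw|_\esp\le C\|w\|$ whenever
$\mQ(w)=0$, then $|T\one|_\esp\le C$.
\end{lemma}
\begin{proof}
Suppose that $C<\esp^{-b}<|T\one|_\esp$ for some $b$. Take a representative
$(t_\eps)_\eps$ of $T\one$ and a null sequence $S$ on which
$|t_\eps|\ge\eps^b$. Choose infinite sets $S_\alpha\subseteq S$,
$\alpha<\cont$, with pairwise finite intersections. For
$\Lambda\subseteq\cont$ let
\[
Z=\{\mU\in\mathfrak{U}:\ S_\alpha\in\mU\text{ for some }\alpha\in\Lambda\},
\]
and let $(t^\Lambda_\eps)_\eps$ represent $T\delta_Z$.

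An element of $\mathfrak{U}$ contains at most one $S_\alpha$, and
$|e_{S_\alpha}|_\mU=0$ when $S_\alpha\notin\mU$. Therefore
\[
\mQ\big(e_{S_\alpha}(\delta_Z-\one)\big)=0\quad(\alpha\in\Lambda),\qquad
\mQ(e_{S_\alpha}\delta_Z)=0\quad(\alpha\notin\Lambda).
\]
By hypothesis, along $S_\alpha$ we have $t^\Lambda_\eps-t_\eps=o(\eps^b)$ if
$\alpha\in\Lambda$, and $t_\eps^\Lambda=o(\eps^b)$ if $\alpha\notin\Lambda$. So
$\alpha\in\Lambda$ if and only if $S_\alpha$ has infinite intersection with
\[
S^\Lambda=\{\eps\in S:\ |t_\eps^\Lambda|>|t_\eps|/2\}.
\]
Thus $\Lambda\mapsto S^\Lambda$ maps the $2^\cont$ subsets of $\cont$
injectively to subsets of the countable set $S$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The weights below imitate the K\"othe-Grothendieck example of a Montel space
with quotient $\ell^1$ \cite[\S31.5]{Koe}. For $j,k\in\N$ and $1\le l\le j$,
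put $a_k(l,j)=\esp^j$ if $l<k$, and $a_k(l,j)=\esp^l$ if $l\ge k$. On
$\Ct\times W^j$ define $\mP_{k,j}(\lambda,w_1,\dots,w_j)$ to be
\[
\max\Big\{|\lambda|_\esp,\ \max_l\|w_l\|,\
\esp^j\mQ\Big(\lambda\one-\sum_lw_l\Big),\ \max_l a_k(l,j)\mQ(w_l)\Big\}.
\]
These ultra-pseudo-norms increase with $k$, and each is equivalent to the
maximum norm of $\Ct\times W^j$. Let $\G$ consist of the sequences
$u=(u^j)_j$, $u^j\in\Ct\times W^j$, such that
\[
\mP_k(u):=\sup_j\mP_{k,j}(u^j)<\infty\qquad\text{for all }k.
\]
Since each $\Ct\times W^j$ is complete, $\G$ is a Fr\'echet $\Ct$-module. The
coordinate functionals are continuous and separate points.

Write $u^j=(\lambda,w_1,\dots,w_j)$ and set $T_ju=\lambda$. Fix $L\in\N$. We
have $\mQ(w_l)\le\esp^{-j}\mP_L(u)$ for $l<L$, and
$\mQ(w_l)\le\esp^{-L}\mP_1(u)$ for $l\ge L$. Hence
\[
|T_ju|_\esp\le\max\Big\{\mQ\Big(\lambda\one-\sum_lw_l\Big),\
\max_l\mQ(w_l)\Big\}
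\le\max\{\esp^{-j}\mP_L(u),\ \esp^{-L}\mP_1(u)\}.
\]
Letting $j\to\infty$ and then $L\to\infty$, we see that $T_j\to0$ uniformly on
bounded sets.

Let $x_j\in\G$ have $j$-th component $(1,0,\dots,0)$ and all other components
zero. Since $T_jx_j=1$, it remains to show that $\{x_j:j\in\N\}$ is weakly
bounded. Suppose that $|T(\cdot)|_\esp\le C\mP_k$, and let $j\ge k$. Let
$\iota:W\to\G$ be the embedding as the entry $w_k$ of the $j$-th component. If
$\mQ(w)=0$ then $\mP_k(\iota w)=\|w\|$, so Lemma \ref{gap} gives
$|T\iota\one|_\esp\le C$. Also $\mP_k(x_j+\iota\one)=\esp^k$. It follows that
$|Tx_j|_\esp\le C\esp^k$ for all $j\ge k$.
\end{proof}

\section{The dual of $\G_E$ for a normed space $E$}
A map $F:E\to\C$ is homogeneous if $F(\lambda x)=\lambda F(x)$ for all
$\lambda\in\C$ and $x\in E$. For such a map we put
\[
\|F\|=\sup_{\|x\|\le1}|F(x)|,\qquad
\delta(F)=\sup_{\|x\|+\|y\|\le1}|F(x+y)-F(x)-F(y)|.
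\]

\begin{definition}
A normed space $E$ is a \emph{$\Kz$-space} if there is a constant $\kappa$ such
that, for every homogeneous $F$ with $\|F\|<\infty$, some $\ell\in E'$
satisfies $\|F-\ell\|\le\kappa\,\delta(F)$.
\end{definition}

\begin{example}\label{exK}
The notion is stated in \cite[Section 3]{KO} for real scalars. The real
property implies the complex one: approximate $\mathrm{Re}\,F$ by a real
functional $g$, and take $\ell(x)=g(x)-ig(ix)$. Banach spaces of nontrivial
type are $\Kz$-spaces by Kalton \cite{Kal}. These include Hilbert spaces, and
$L^p$ and $W^{k,p}$ for $1<p<\infty$. The spaces $c_0$ and $C(K)$ are
$\Kz$-spaces by Kalton and Roberts \cite{KR}.

The space $\ell^1$ is not a $\Kz$-space, as Ribe's maps \cite{Ribe} show. Let
$\omega(z)=z\log|z|$ and
\[
F_n(x)=\sum_{i\le n}\omega(x_i)-\omega\Big(\sum_{i\le n}x_i\Big).
\]
These maps are homogeneous and $\|F_n\|<\infty$. Scaling to $|s|+|t|=1$ gives
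$|\omega(s+t)-\omega(s)-\omega(t)|\le2(|s|+|t|)$, so $\delta(F_n)\le4$. But
$F_n$ vanishes at the first $n$ unit vectors and equals $-\log n$ at their
mean. Hence $\|F_n-\ell\|\ge\frac12\log n$ for every linear $\ell$.
\end{example}

We say that $E$ has \emph{property} (P) if there are nonzero $f_\xi\in E'$,
$\xi<\omega_1$, such that $\{\xi:f_\xi(x)\ne0\}$ is countable for each
$x\in E$. A nonseparable Hilbert space has (P): take the scalar products with
$\aleph_1$ orthonormal vectors.

\begin{theorem}\label{main}
Let $E$ be a normed space.
\begin{itemize}
\item[(i)] If $E$ is not a $\Kz$-space, or if $E$ has property {\rm(P)}, then
$\LL(\G_E,\Ct)\ne\G_{E'}$.
\item[(ii)] Under {\rm CH}, $\LL(\G_E,\Ct)=\G_{E'}$ if and only if
$\dim E<\infty$.
\item[(iii)] Under {\rm(A)}, and for separable $E$, $\LL(\G_E,\Ct)=\G_{E'}$ if
and only if $E$ is a $\Kz$-space.
\item[(iv)] Under {\rm PFA}, $\LL(\G_E,\Ct)=\G_{E'}$ if and only if $E$ is a
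separable $\Kz$-space.
\end{itemize}
\end{theorem}

This decides the matter for every Hilbert space. In particular the conjecture
of Garetto and Vernaeve holds in ZFC.

\begin{corollary}
Let $H$ be a Hilbert space. The statement that every $T\in\LL(\G_H,\Ct)$ is
basic is true if $H$ is finite-dimensional, independent of {\rm ZFC} if
$H=\ell^2$, and false if $H$ is nonseparable.
\end{corollary}

The proof of Theorem \ref{main} occupies the next three subsections.

\subsection{Functionals which are not basic}
\begin{proposition}\label{nonK}
If the normed space $E$ is not a $\Kz$-space, then $\G_E$ carries a non-basic
continuous functional.
\end{proposition}
\begin{proof}
For each $\eps$ there is a homogeneous $F_\eps$ with $\|F_\eps\|<\infty$ whose
distance from $E'$ is positive and at least $\esp^{1/\eps}\delta(F_\eps)$.
After rescaling it and subtracting an element of $E'$, we may assume that
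\[
\inf_{\ell\in E'}\|F_\eps-\ell\|=1,\qquad\|F_\eps\|\le2,\qquad
\delta(F_\eps)\le\esp^{-1/\eps}.
\]
The map $(u_\eps)_\eps\mapsto[(F_\eps(u_\eps))_\eps]$ is additive on moderate
nets, commutes with multiplication by moderate scalar nets, and vanishes on
negligible nets. It therefore induces $T\in\LL(\G_E,\Ct)$ with $\|T\|\le1$.

Given $v\in\G_{E'}$, choose unit vectors $u_\eps$ with
$|F_\eps(u_\eps)-v_\eps(u_\eps)|\ge1/2$. Then $Tu\ne v(u)$.
\end{proof}

The second construction uses the classical existence of injections
$r_\alpha:\alpha\to\N$, $\alpha<\omega_1$, such that for $\alpha<\beta$ the
maps $r_\alpha$ and $r_\beta|_\alpha$ differ at only finitely many points
\cite[proof of Theorem II.5.9]{Kun}. It is a Banach space analogue of the
nonvanishing of a first derived limit proved in \cite{BL}.

\begin{proposition}\label{nonsep}
If the normed space $E$ has property {\rm(P)}, then $\G_E$ carries a non-basic
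continuous functional.
\end{proposition}
\begin{proof}
Normalize so that $\|f_\xi\|=1$, and let
$E_\alpha=\bigcap_{\xi\ge\alpha}\ker f_\xi$. These subspaces increase with
$\alpha$, and every countable subset of $E$ lies in one of them. Put
$g^\alpha_n=f_\xi$ if $r_\alpha(\xi)=n$, and $g_n^\alpha=0$ if $n$ is not a
value of $r_\alpha$.

Let $\alpha<\beta$. For all but finitely many $n$, the sets $r_\alpha^{-1}(n)$
and $r_\beta^{-1}(n)\cap\alpha$ coincide. For these $n$ we have
$g_n^\alpha=g_n^\beta$ on $E_\alpha$, since $f_\xi$ vanishes on $E_\alpha$ when
$\xi\ge\alpha$.

Let $\eps_n=2^{-n}$. Given a moderate net $(u_\eps)_\eps$, choose $\alpha$ with
$u_{\eps_n}\in E_\alpha$ for all $n$. Let $Tu$ be the class of the net which
equals $g_n^\alpha(u_{\eps_n})$ at $\eps_n$ and $0$ elsewhere. By the previous
paragraph this class does not depend on $\alpha$. One $\alpha$ serves for any
finite number of nets, and $\|g_n^\alpha\|\le1$. So $T$ is well defined on
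$\G_E$, $\Ct$-linear and continuous.

Suppose that $T=v\in\G_{E'}$, and put $\ell_n=v_{\eps_n}$. Testing on vectors
in the unit ball of $E_\alpha$ which almost norm $\ell_n-g_n^\alpha$, we obtain
\begin{equation}\label{close}
\|(\ell_n-g_n^\alpha)|_{E_\alpha}\|\to0\quad\text{as }n\to\infty,
\quad\text{for each }\alpha<\omega_1.
\end{equation}
Choose $\gamma$ such that $\|\ell_n|_{E_\gamma}\|=\|\ell_n\|$ for all $n$. Then
choose $\alpha\ge\gamma+\omega$ such that $\|f_{\gamma+i}|_{E_\alpha}\|=1$ for
all $i\in\N$. The integers $n_i=r_\alpha(\gamma+i)$ are distinct. The
functional $g^\alpha_{n_i}=f_{\gamma+i}$ vanishes on $E_\gamma$, so
\eqref{close} gives $\|\ell_{n_i}\|\to0$. It has norm $1$ on $E_\alpha$, so
\eqref{close} also gives $\liminf_i\|\ell_{n_i}\|\ge1$. This is a
contradiction.
\end{proof}

The third construction is a diagonalization of the kind customary for reduced
products under CH (cf.\ \cite{DFV}). We formulate it so that it also applies in
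Section 4.

\begin{proposition}\label{CH}
Assume {\rm CH}. Let $E$ be a metrizable locally convex space with a
biorthogonal sequence $(x_i,f_i)_{i\in\N}$, where all the $f_i$ are continuous
for one continuous seminorm $p$. Then there is $T\in\LL(\G_E,\Ct)$ with the
following property. For every net $(v_\eps)_\eps$ of linear functionals on
${\rm span}\{x_i\}$ there is a moderate net $(u_\eps)_\eps$ in
${\rm span}\{x_i\}$ such that $(v_\eps(u_\eps))_\eps$ does not represent $Tu$.
\end{proposition}
\begin{proof}
On $\C^n$ we use the Euclidean norm $|\cdot|$ and the standard bilinear form
$\langle\cdot,\cdot\rangle$. By CH we can write
$X:=\prod_n\C^n=\{a^\alpha:\alpha<\omega_1\}$. We construct
$b^\alpha,c^\alpha\in X$ by recursion so that, with
$X_\alpha=\{a^\gamma,c^\gamma:\gamma\le\alpha\}$,
\begin{itemize}
\item[(a)] $|b_n^\alpha|\to0$ as $n\to\infty$;
\item[(b)] if $\gamma<\alpha$ and $z\in X_\gamma$, then
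$\langle z_n,b_n^\alpha\rangle=\langle z_n,b_n^\gamma\rangle$ for all large
$n$;
\item[(c)] $|c_n^\alpha|=1$ and
$|\langle c_n^\alpha,b_n^\alpha-a_n^\alpha\rangle|\ge1/n$ for all $n$.
\end{itemize}
At a stage $\alpha>0$, list $\bigcup_{\gamma<\alpha}X_\gamma$ as
$z^1,z^2,\dots$, with repetitions allowed. Choose
$\gamma_1\le\gamma_2\le\dots<\alpha$ with $z^k\in X_{\gamma_k}$. Next choose
$n_1<n_2<\dots$ such that, for $n\ge n_k$,
\[
|b_n^{\gamma_k}|\le1/k,\qquad
\langle z_n^j,b_n^{\gamma_k}\rangle=\langle z_n^j,b_n^{\gamma_j}\rangle
\quad(j\le k).
\]
Put $b_n=b_n^{\gamma_k}$ for $n_k\le n<n_{k+1}$, and $b_n=0$ for $n<n_1$. Then
(a) and (b) hold with $b$ in place of $b^\alpha$. At stage $0$ take $b=0$ and
$z^j=0$.

Now choose unit vectors $g_n\in\C^n$ with $\langle z_n^j,g_n\rangle=0$ for
$j<n$. One of the two vectors $b_n\pm g_n/n$ has distance at least $1/n$ from
$a_n^\alpha$; call it $b_n^\alpha$. Conditions (a) and (b) persist, and
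$c^\alpha$ can be chosen to satisfy (c).

Let $(p_n)_n$ be an increasing fundamental sequence of seminorms on $E$, and
put $R_nx=(f_i(x))_{i\le n}$. Choose $\eps_1>\eps_2>\dots$ with $\eps_n\le1/n$
and so small that
\[
|R_nx|\le\eps_n^{-1}p(x)\quad(x\in E),\qquad
p_n\Big(\sum_{i\le n}c_ix_i\Big)\le\eps_n^{-1}|c|\quad(c\in\C^n).
\]
Given a moderate net $(u_\eps)_\eps$, choose $\alpha$ with
$(R_nu_{\eps_n})_n\in X_\alpha$. Let $Tu$ be the class of the net which equals
$\langle R_nu_{\eps_n},b_n^\alpha\rangle$ at $\eps_n$ and $0$ elsewhere. By (b)
it does not depend on $\alpha$, and one $\alpha$ serves for finitely many nets.
By (a), its value at $\eps_n$ has modulus at most $\eps_n^{-1}p(u_{\eps_n})$
for large $n$. Hence $T$ is a well-defined element of $\LL(\G_E,\Ct)$.

Given $(v_\eps)_\eps$, there is $\alpha$ with
$a_n^\alpha=(v_{\eps_n}(x_i))_{i\le n}$ for all $n$. Put
$u_{\eps_n}=\sum_{i\le n}c^\alpha_{n,i}x_i$, and $u_\eps=0$ elsewhere. This net
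is moderate and $R_nu_{\eps_n}=c_n^\alpha$. By (c), the representative of $Tu$
defined with $b^\alpha$ differs from $v_\eps(u_\eps)$ by at least
$1/n\ge\eps_n$ at $\eps=\eps_n$.
\end{proof}

\subsection{A lifting theorem for nets}
Let $D$ be a nonempty countable set. In this subsection the letters $u,v,w$
denote arbitrary nets in $D^{(0,1]}$. A family of functions
$\phi_u:(0,1]\to\C$, one for each $u$, is \emph{coherent} if $\phi_u-\phi_v$ is
negligible on $\{\eps:u_\eps=v_\eps\}$ for all $u$ and $v$.

For $J\subseteq(0,1]$ and $h:J\times D\to\C$, write
$h[u](\eps)=h(\eps,u_\eps)$. We call $h$ a \emph{$q$-lifting on $J$} if
$\phi_u-h[u]=O(\eps^q)$ on $J$ for every $u$. We call it a \emph{lifting on
$J$} if this holds for all $q\in\N$.

\begin{theorem}\label{lift}
Assume {\rm(A)}. Every coherent family has a lifting on $(0,1]$.
\end{theorem}

Our starting point is the main theorem of \cite{DV}. We need it in the case,
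treated in its proof, where the associated automorphism of
$\mathcal{P}(\N)/\mathrm{Fin}$ is the identity.

\begin{theorem}[De Bondt and Vignati]\label{DV}
Assume {\rm OCA} and ${\rm MA}_{\aleph_1}$. Let $(M_n,d_n)$ and
$(N_n,\partial_n)$ be separable metric spaces of uniformly bounded diameter,
and let $\Phi:\prod_nM_n\to\prod_nN_n$. Suppose that, along any infinite subset
of $\N$, $d_n(a_n,b_n)\to0$ implies $\partial_n(\Phi(a)_n,\Phi(b)_n)\to0$. Then
there are maps $h_n:M_n\to N_n$ such that
$\partial_n(\Phi(a)_n,h_n(a_n))\to0$ for every $a$.
\end{theorem}

Because of the separability hypothesis this applies only to countable sets of
indices $\eps$. We shall pass from there to $\aleph_1$ and then to $\cont$
indices, with the help of three lemmas.

Fix a coherent family and put $I_n=(2^{-n},2^{1-n}]$. A \emph{step net} is a
net $x$ which has a constant value $x(n)\in D$ on each $I_n$.

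\begin{lemma}\label{diag}
If there is a $q$-lifting on $J$ for each $q\in\N$, then there is a lifting on
$J$.
\end{lemma}
\begin{proof}
Let $h_q$ be a $q$-lifting. For $q\le r$ we have
\[
\sup_{d\in D}|h_q(\eps,d)-h_r(\eps,d)|=O(\eps^q)\quad\text{on }J.
\]
Otherwise we could choose a single net $u$ for which $h_q[u]-h_r[u]$ is not
$O(\eps^q)$. Take $\eta_r\searrow0$ such that this supremum is at most
$\eps^{q-1}$ for all $q\le r$ and $\eps\in J\cap(0,\eta_r]$. Put $h=h_r$ for
$\eta_{r+1}<\eps\le\eta_r$, and $h=0$ for $\eps>\eta_1$. Then
$|h-h_q|\le\eps^{q-1}$ for $\eps\le\eta_q$, so $h$ is a lifting.
\end{proof}

\begin{lemma}\label{countable}
Assume {\rm(A)}. There is a lifting on every countable set $J$.
\end{lemma}
\begin{proof}
We may assume that $J$ meets every $I_n$. Fix $q$. Give
$M_n=(J\cap I_n)\times D$ the discrete metric, and give $N_n=\C$ the metric
$\min\{1,2^{nq}|z-z'|\}$. For $a=(\eps_n,d_n)_n$ choose a net $v$ with
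$v_{\eps_n}=d_n$, and put $\Phi(a)_n=\phi_v(\eps_n)$. By coherence $\Phi$
satisfies the hypothesis of Theorem \ref{DV}. Let $h:J\times D\to\C$ be the
union of the resulting maps $h_n$.

For any $u$ and any points $\eps_n\in J\cap I_n$, take
$a=(\eps_n,u_{\eps_n})_n$ and use coherence again. This gives
$\phi_u(\eps_n)-h[u](\eps_n)=o(2^{-nq})$. Hence $h$ is a $q$-lifting on $J$,
and Lemma \ref{diag} applies.
\end{proof}

\begin{lemma}\label{reduce}
Let $q\in\N$, and let $J\subseteq(0,1]$ have regular uncountable cardinality
$\mu$. Suppose that an integer $m(x)$ can be assigned to each step net $x$ in
such a way that
\begin{equation}\label{small}
\big|\{\eps\in J\cap I_n:\ |\phi_x(\eps)-\phi_y(\eps)|>4\eps^q\}\big|<\mu
\end{equation}
whenever $x(n)=y(n)$ and $n\ge\max\{m(x),m(y)\}$. Then there is $C\subseteq J$
with $|C|<\mu$ and a $q$-lifting on $J\setminus C$.
\end{lemma}
\begin{proof}
For each $n\in\N$ and $d\in D$ choose, if possible, a step net $y$ with
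$y(n)=d$ and $m(y)\le n$, and put $h(\eps,d)=\phi_y(\eps)$ for
$\eps\in J\cap I_n$. If there is no such $y$, put $h(\eps,d)=0$ there. By
\eqref{small}, for every step net $x$,
\begin{equation}\label{small2}
\big|\{\eps\in J\cap I_n:\ |\phi_x(\eps)-h[x](\eps)|>4\eps^q\}\big|<\mu
\qquad(n\ge m(x)).
\end{equation}

Suppose that $h$ is not a $q$-lifting on $J\setminus C$ for any $C$ with
$|C|<\mu$. By recursion we find pairwise disjoint null sequences
$S_\alpha\subseteq J$ and nets $u^\alpha$, $\alpha<\mu$, such that
$\eps^{-q}|\phi_{u^\alpha}-h[u^\alpha]|\to\infty$ along $S_\alpha$. Let $u$ be
a net which agrees with $u^\alpha$ on $S_\alpha$ for every $\alpha$. By
coherence, the set
\[
G=\{\eps\in J:\ |\phi_u(\eps)-h[u](\eps)|>5\eps^q\}
\]
contains all but finitely many points of each $S_\alpha$. So $G\cap(0,\eta]$
has cardinality $\mu$ for every $\eta>0$.

Since $D$ is countable and $\mu$ is regular and uncountable, there are
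infinitely many $n$ for which some $d_n\in D$ makes
\[
G_n=\{\eps\in G\cap I_n:\ u_\eps=d_n\}
\]
a set of cardinality $\mu$. Take a step net $x$ with $x(n)=d_n$ for these $n$.
On $G_n$ we have $h[x]=h[u]$, and by coherence $|\phi_x-\phi_u|\le\eps^q$ there
if $n$ is large. Thus $|\phi_x-h[x]|>4\eps^q$ on $G_n$ for infinitely many $n$,
contrary to \eqref{small2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Two $q$-liftings on complementary subsets of $J$ combine to give a $q$-lifting
on $J$. We have $\cont=\aleph_2$. So by Lemmas \ref{diag}, \ref{countable} and
\ref{reduce} it suffices to verify \eqref{small}, for a fixed $q$, first when
$|J|=\aleph_1$ and then when $J=(0,1]$.

\emph{The case $|J|=\aleph_1$.} Write $J$ as an increasing union of countable
sets $J_\alpha$, $\alpha<\omega_1$. Let $h_\alpha$ be a lifting on $J_\alpha$.
For $\alpha<\beta$, $n\in\N$ and $d\in D$ put
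\[
\Delta(\alpha,\beta,n,d)=\{\eps\in J_\alpha\cap I_n:\
|h_\alpha(\eps,d)-h_\beta(\eps,d)|>2\eps^q\}.
\]
There are at most $\aleph_1$ such sets. The finite partial functions from $J$
to $D$ form a ccc poset. If $\Delta(\alpha,\beta,n,d)$ is infinite, the
conditions which take the value $d$ at one of its points are dense. By
${\rm MA}_{\aleph_1}$ there is therefore a net $w$ which takes the value $d$
somewhere on each infinite $\Delta(\alpha,\beta,n,d)$.

For each $\alpha$, the inequality $|\phi_w-h_\alpha[w]|\le\eps^q$ holds on
$J_\alpha\cap I_n$ for all large $n$. Hence there are $m\in\N$ and an
uncountable $Y\subseteq\omega_1$ such that it holds for all $\alpha\in Y$ and
$n\ge m$. If $\alpha<\beta$ lie in $Y$ and $n\ge m$, it follows that $w$ omits
the value $d$ on $\Delta(\alpha,\beta,n,d)$. So this set is finite.

In the same way, for each step net $x$ there are $m(x)\ge m$ and an uncountable
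$Y_x\subseteq Y$ such that
\[
|\phi_x-h_\alpha[x]|\le\eps^q\quad\text{on }J_\alpha\cap I_n
\qquad(\alpha\in Y_x,\ n\ge m(x)).
\]
Suppose that $x(n)=y(n)=d$ and $n\ge\max\{m(x),m(y)\}$. Any countable subset of
the set in \eqref{small} lies in $J_\alpha$ for some $\alpha\in Y_x$. If we
take $\beta\in Y_y$ with $\beta>\alpha$, the triangle inequality shows that
this subset is contained in the finite set $\Delta(\alpha,\beta,n,d)$. Hence
the set in \eqref{small} is finite.

\emph{The case $J=(0,1]$.} For step nets $x,y$ with $x(n)=y(n)$ put
\[
\Delta(x,y,n)=\{\eps\in I_n:\ |\phi_x(\eps)-\phi_y(\eps)|>2\eps^q\}.
\]
There are at most $\cont$ triples $(x,y,n)$. By recursion we select a point of
$\Delta(x,y,n)$ for each triple for which this set has cardinality $\cont$,
using distinct points for distinct triples. Let $w$ be a net which takes the
value $x(n)$ at the point selected for $(x,y,n)$.

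By coherence, each step net $x$ has an integer $m(x)$ such that
\[
|\phi_x-\phi_w|\le\eps^q\quad\text{on }\{\eps\in I_n:w_\eps=x(n)\}
\qquad(n\ge m(x)).
\]
If $x(n)=y(n)$ and $n\ge\max\{m(x),m(y)\}$, then $w$ omits the value $x(n)$ on
$\Delta(x,y,n)$. So this set has cardinality less than $\cont$, and
\eqref{small} holds.
\end{proof}

\subsection{Representation of continuous functionals}
Under (A) we can now describe the dual of $\G_E$ for every separable normed
space, whether or not it is a $\Kz$-space.

\begin{proposition}\label{rep}
Assume {\rm(A)}, and let $E$ be a separable normed space. The elements of
$\LL(\G_E,\Ct)$ are exactly the maps $u\mapsto[(F_\eps(u_\eps))_\eps]$, where
the $F_\eps:E\to\C$ are homogeneous, $(\|F_\eps\|)_\eps$ is moderate and
$(\delta(F_\eps))_\eps$ is negligible.
\end{proposition}
\begin{proof}
Such maps belong to the dual, as in the proof of Proposition \ref{nonK}.

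Conversely, let $T\in\LL(\G_E,\Ct)$, where $E\neq\{0\}$. Let $D$ be a countable
dense subset of the unit sphere. For each net $u\in D^{(0,1]}$ choose a
representative $\phi_u$ of $T[(u_\eps)_\eps]$. This family is coherent by
\eqref{local}, so it has a lifting $h$ by Theorem \ref{lift}.

Select one unit vector $s$ on each complex line through $0$. For each $\eps$
choose $d_\eps(s)\in D$ with $\|s-d_\eps(s)\|\le\esp^{-1/\eps}$, and define
\[
F_\eps(\lambda s)=\lambda\,h(\eps,d_\eps(s))\qquad(\lambda\in\C).
\]
A moderate net in $E$ has the form $u_\eps=\lambda_\eps s_\eps$, with selected
vectors $s_\eps$ and moderate $(\lambda_\eps)_\eps$. Its class is
$u=[(\lambda_\eps)_\eps]\,[(d_\eps(s_\eps))_\eps]$. It follows that
$(F_\eps(u_\eps))_\eps$ represents $Tu$.

Choose $x_\eps$ in the unit ball with
$|F_\eps(x_\eps)|\ge\min\{\|F_\eps\|/2,\esp^{1/\eps}\}$. The left-hand side is
moderate, so $\|F_\eps\|=O(\eps^{-N})$ for some $N$. Similarly, choose
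$y_\eps,z_\eps$ in the unit ball with
\[
|F_\eps(y_\eps+z_\eps)-F_\eps(y_\eps)-F_\eps(z_\eps)|
\ge\min\{\delta(F_\eps)/2,1\}.
\]
The left-hand side is negligible because $T$ is additive. So
$(\delta(F_\eps))_\eps$ is negligible. Finally, replace $F_\eps$ by $0$ for
those $\eps$, bounded away from $0$, for which $\|F_\eps\|=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) This follows from Propositions \ref{nonK} and \ref{nonsep}.

(ii) If $\dim E<\infty$, then $\G_E$ is free on a basis of $E$, and every
functional is basic. Otherwise $E$ has an infinite biorthogonal sequence, and
Proposition \ref{CH} applies with $p$ the norm.

(iii) Necessity follows from (i). Let $E$ be a separable $\Kz$-space, and
represent $T\in\LL(\G_E,\Ct)$ by $(F_\eps)_\eps$ as in Proposition \ref{rep}.
Choose $v_\eps\in E'$ with $\|F_\eps-v_\eps\|\le\kappa\,\delta(F_\eps)$. Then
$(v_\eps)_\eps$ is moderate in $E'$ and represents $T$.

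(iv) Since PFA implies (A), it suffices by (i) and (iii) to show that a
nonseparable $E$ has property (P). The argument is known; see
\cite[Lemma 24]{GK}.

Dow and Pavlov \cite{DP} proved that under PFA no nonmetrizable compact space
$K$ has a small diagonal. This means that there is an uncountable set
$A\subseteq K^2$, disjoint from the diagonal, such that the closure of each
uncountable subset of $A$ meets the diagonal. Take for $K$ the unit ball of
$E'$ with the weak$^*$ topology, which is not metrizable. Choose distinct pairs
$(g_\xi,g'_\xi)\in A$, $\xi<\omega_1$. For $x\in E$ and $r>0$, the set
\[
\{(g,g')\in K^2:\ |g(x)-g'(x)|\ge r\}
\]
is closed and misses the diagonal. It therefore contains only countably many of
these pairs. So the functionals $f_\xi=g_\xi-g'_\xi$ witness (P).
\end{proof}

\begin{remark}
We do not know whether ZFC alone gives a non-basic functional on $\G_E$ for
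every nonseparable $E$. Theorem \ref{main} gives one under CH and under PFA.
The last argument gives one in ZFC unless the dual ball of $E$ is a
nonmetrizable compact space with a small diagonal. Whether any such compact
space can exist is Hu\v{s}ek's problem (see \cite{DP}). Only part (iv) uses
PFA, so the independence statements of this paper need no large cardinals.
\end{remark}

\section{The duals of $\G(\Om)$, $\Gc(\Om)$ and $\GS(\R^n)$}
Let $n\ge1$, and let $\Om\subseteq\R^n$ be open and nonempty.

\begin{theorem}\label{algebras}
Let $\G$ be one of the algebras $\G(\Om)$, $\Gc(\Om)$, $\GS(\R^n)$. Under
{\rm CH} some element of $\LL(\G,\Ct)$ is not basic. Under {\rm(A)} every
element of $\LL(\G,\Ct)$ is basic. The existence of a non-basic continuous
functional on $\G$ is therefore independent of {\rm ZFC}.
\end{theorem}

Proposition \ref{rep} does not apply directly, because a net must now be
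moderate in infinitely many seminorms. We deal with this on the space $s$ of
rapidly decreasing sequences, with the norms
$\|a\|_k=(\sum_jj^{2k}|a_j|^2)^{1/2}$.

\begin{lemma}\label{s}
Assume {\rm(A)}. Every $T\in\LL(\G_s,\Ct)$ is basic.
\end{lemma}
\begin{proof}
Let $\mP_k$ be the ultra-pseudo-seminorm associated with $\|\cdot\|_k$. Choose
$k$ and $C>0$ with $|Tu|_\esp\le C\mP_k(u)$. Let $H$ be the separable Hilbert
space obtained by completing $s$ for $\|\cdot\|_k$.

For $M\in\N$, let $\pi_\eps^M$ replace the coordinates with index $j>\eps^{-M}$
by zero. Since $\|\pi^M_\eps a\|_l\le\eps^{-Ml}\|a\|_k$ for all $l$, these maps
induce a $\Ct$-linear map $\pi^M:\G_H\to\G_s$, which does not increase $\mP_k$.
By Theorem \ref{main}(iii), $T\pi^M$ is an element $v^M$ of $\G_{H'}$. Its
ultra-pseudo-norm in $\G_{H'}$ is at most $C$, because the embedding into the
dual is isometric.

For $L\le M$, the nets $(v_\eps^M\pi_\eps^L)_\eps$ and $(v^L_\eps)_\eps$ both
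represent $T\pi^L$, so their difference is negligible in $H'$. Fix $N\in\N$
with $N>\log C$. Choose $\eta_M\searrow0$ such that, for $\eps\le\eta_M$,
\[
\|v_\eps^M\|_{H'}\le\eps^{-N},\qquad
\|v_\eps^M\pi_\eps^L-v_\eps^L\|_{H'}\le\eps^M\quad(L\le M).
\]
Put $v_\eps=v_\eps^M$ for $\eta_{M+1}<\eps\le\eta_M$, and $v_\eps=0$ for
$\eps>\eta_1$. This net defines a basic functional $v$ on $\G_s$ which is
continuous for $\mP_k$. It satisfies $v(\pi^Lu)=T(\pi^Lu)$ for all $L$ and all
$u\in\G_s$. Finally,
\[
\mP_k(u-\pi^Lu)\le\esp^{-L}\mP_{k+1}(u)\to0\quad\text{as }L\to\infty,
\]
so $T=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebras}]
Assume CH. Take test functions $x_i$ with disjoint supports in one compact set
$K\subseteq\Om$, and points $t_i$ with $x_i(t_i)=1$. Let $f_i$ be evaluation at
$t_i$, and let $p$ be the supremum over $K$. Proposition \ref{CH}, applied to
$E=\mathcal{C}^\infty(\Om)$ and to $E=\Sch(\R^n)$, gives non-basic functionals
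on $\G(\Om)$ and $\GS(\R^n)$. The nets $(u_\eps)_\eps$ in that proposition are
supported in $K$. So the restriction of the first functional to $\Gc(\Om)$ is
not basic either.

Assume (A). The Hermite expansion gives a topological isomorphism of
$\Sch(\R^n)$ with $s$ (see \cite[Appendix to V.3]{RS}). Lemma \ref{s} therefore
settles the case of $\GS(\R^n)$.

Let $T\in\LL(\Gc(\Om),\Ct)$. Take a partition of unity $(\chi_i)_i$ by test
functions on $\Om$, and test functions $\theta_i$ with locally finite supports
such that $\theta_i\chi_i=\chi_i$. The functional $w\mapsto T(\chi_iw)$ is
continuous on $\GS(\R^n)$. It is thus basic, say with representative
$(v^i_\eps)_\eps$. Put
\[
T_\eps(f)=\sum_iv_\eps^i(\theta_if),\qquad f\in\mathcal{D}(\Om).
\]
On each $\mathcal{D}_K(\Om)$ only finitely many terms occur, so $(T_\eps)_\eps$
satisfies the required estimates. For $u\in\Gc(\Om)$ we have
$Tu=\sum_iT(\chi_i\theta_iu)=[(T_\eps u_\eps)_\eps]$. Hence $T$ is basic.

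Finally, let $T\in\LL(\G(\Om),\Ct)$. By continuity there is a test function
$\chi$ such that $Tu=T(\chi u)$ for all $u$. The restriction of $T$ to
$\Gc(\Om)$ is basic, with some representative $(T_\eps)_\eps$. The net
$(\chi T_\eps)_\eps$ then shows that $T$ is basic.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} J.~Bergfalk and C.~Lambie-Hanson. Infinitary combinatorics in
condensed math and strong homology. arXiv:2412.19605.

\bibitem{Col} J.~F. Colombeau. \emph{Elementary Introduction to New Generalized
Functions}. North-Holland, 1985.

\bibitem{DFV} B.~De Bondt, I.~Farah and A.~Vignati. Trivial isomorphisms
between reduced products. arXiv:2307.06731.

\bibitem{DV} B.~De Bondt and A.~Vignati. A metric lifting theorem.
arXiv:2411.11127.

\bibitem{DP} A.~Dow and O.~Pavlov. More about spaces with a small diagonal.
\emph{Fund. Math.}, 191:67--80, 2006.

\bibitem{Far} I.~Farah. Analytic quotients: theory of liftings for quotients
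over analytic ideals on the integers. \emph{Mem. Amer. Math. Soc.}, 148(702),
2000.

\bibitem{G05} C.~Garetto. Topological structures in Colombeau algebras:
topological $\Ct$-modules and duality theory. \emph{Acta Appl. Math.},
88:81--123, 2005. arXiv:math/0407015.

\bibitem{G06} C.~Garetto. Microlocal analysis in the dual of a Colombeau
algebra: generalized wave front sets and noncharacteristic regularity.
\emph{New York J. Math.}, 12:275--318, 2006.

\bibitem{GV} C.~Garetto and H.~Vernaeve. Hilbert $\Ct$-modules: structural
properties and applications to variational problems. \emph{Trans. Amer. Math.
Soc.}, 363:2047--2090, 2011. arXiv:0707.1104.

\bibitem{GK} D.~G{\l}odkowski and P.~Koszmider. On coverings of Banach spaces
and their subsets by hyperplanes. arXiv:2103.05097.

\bibitem{GKOS} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger and R.~Steinbauer.
\emph{Geometric Theory of Generalized Functions with Applications to General
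Relativity}. Kluwer, 2001.

\bibitem{Jech} T.~Jech. \emph{Set Theory}. Third edition, Springer, 2003.

\bibitem{Kal} N.~J. Kalton. The three space problem for locally bounded
$F$-spaces. \emph{Compositio Math.}, 37:243--276, 1978.

\bibitem{KO} N.~J. Kalton and M.~I. Ostrovskii. Distances between Banach
spaces. \emph{Forum Math.}, 11:17--48, 1999.

\bibitem{KR} N.~J. Kalton and J.~W. Roberts. Uniformly exhaustive submeasures
and nearly additive set functions. \emph{Trans. Amer. Math. Soc.},
278:803--816, 1983.

\bibitem{KG} D.~Kebiche and P.~Giordano. The Hahn-Banach theorem in spaces of
nonlinear generalized functions. arXiv:2410.08679.

\bibitem{Koe} G.~K\"othe. \emph{Topological Vector Spaces I}. Springer, 1969.

\bibitem{Kun} K.~Kunen. \emph{Set Theory: An Introduction to Independence
Proofs}. North-Holland, 1980.

\bibitem{May} E.~Mayerhofer. Spherical completeness of the non-archimedean ring
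of Colombeau generalized numbers. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)},
2:769--783, 2007.

\bibitem{RS} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics
I}. Revised edition, Academic Press, 1980.

\bibitem{Ribe} M.~Ribe. Examples for the nonlocally convex three space problem.
\emph{Proc. Amer. Math. Soc.}, 73:351--355, 1979.

\bibitem{Sch} W.~H. Schikhof. Locally convex spaces over nonspherically
complete valued fields I, II. \emph{Bull. Soc. Math. Belg. S\'er. B},
38:187--224, 1986.

\bibitem{Tod} S.~Todorcevic. \emph{Partition Problems in Topology}. Contemp.
Math. 84, Amer. Math. Soc., 1989.

\bibitem{Ver} H.~Vernaeve. Ideals in the ring of Colombeau generalized numbers.
\emph{Comm. Algebra}, 38:2199--2228, 2010.
\end{thebibliography}

\end{document}
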